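\documentclass[a4paper,11pt,DIV=12,parskip=half-,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pri}{\mathbb{P}_2}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\Par}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\sk{\langle}{\rangle}
\DeclarePairedDelimiter\interval{]}{[}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

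\title{Genus one critical catenoid by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Franz, Ketover and Schulz on the existence
of a genus one critical catenoid in the unit ball, including its area bounds,
equivariant index and first Steklov eigenvalue.
The surface is found by minimizing the Dirichlet energy on a rectangle with one
marked boundary point and maximizing the result over two real parameters.
\end{abstract}

\section{Introduction}

A compact surface in the closed unit ball $\B^3\subset\R^3$ is a free boundary
minimal surface if its mean curvature is zero, its boundary lies on $\partial\B^3$,
and it is perpendicular to the sphere there.
The basic examples are the equatorial disc and the critical catenoid $\K$.
Two variational theories produce further examples of low topological complexity:
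equivariant min-max theory for the area \cite{Ket,CFS}, and the optimization of
Steklov eigenvalues \cite{FS,KKMS}.

Let $R_i$ be the reflection across $\{x_i=0\}$, and let $\pri$ be the prismatic
group of order $8$ generated by $R_1,R_2,R_3$.
The \emph{$\pri$-equivariant index} of a $\pri$-invariant free boundary minimal
surface is the largest dimension of a space of equivariant normal vector fields on
which the second variation of area is negative definite.
This article gives a new proof of the following result.

\begin{theorem}[Franz--Ketover--Schulz {\cite[Theorem~1.1]{FKS}}]\label{thm:main}
There is an embedded free boundary minimal surface $\Theta\subset\B^3$, invariant
under $\pri$, such that
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item its genus is one and its boundary has two components;
\item its $\pri$-equivariant index is $2$;
\item $\area(\K)<\area(\Theta)<2\pi$;
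\item its lowest nonzero Steklov eigenvalue is $1$.
\end{enumerate}
\end{theorem}

The original proof, which is the only one we know of, extends Simon--Smith min-max
theory to groups containing reflections and applies it to a two-parameter sweepout.
It also relies on topological lower semicontinuity and index bounds for min-max
limits, on a Lusternik--Schnirelman argument, and on the uniqueness theorems for the
disc and the symmetric annulus.
None of these is needed here.
Beyond textbook facts from analysis, conformal mapping and surface theory, we quote
two results: the boundary regularity of harmonic maps from surfaces
(Theorem~\ref{thm:Scheven}) and Courant's nodal domain theorem.

The idea is as follows.
We fix the topology from the start by working on a flat torus with two slits.
One eighth of it is a rectangle with a marked point on its upper side, so there are
two conformal parameters $(T,a)$.
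Let $e(T,a)$ be the least energy of an equivariant map sending the boundary to the
unit sphere.
Explicit comparison maps show that $e<2\pi$, and that $\limsup e\leq\area(\K)$
whenever the parameters degenerate.
A Fourier expansion shows that $e>\area(\K)$ somewhere.
Hence $e$ has a maximum, and at a maximum point one of the energy minimizers is
conformal.
Since its area is below $2\pi$, it is an embedding.
The index is at most $2$ because there are only two parameters in which we did not
minimize.

\begin{remark}
The earlier work closest in method is that of Karpukhin, Kusner, McGrath and Stern
\cite{KKMS}.
Building on \cite{Nad,FS,Pet,KSt}, they maximize the first Steklov eigenvalue among
symmetric metrics, exclude degeneration of the conformal class by a strict
inequality, and deduce embeddedness from the area bound $2\pi$.
Their $\Z_2\times\Z_2$-equivariant surface with the topology of $\Theta$ is expected
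to be a different one, see \cite[\S\,1]{FKS}.
We borrow this outline.
What makes the present argument short is that plain minimization replaces eigenvalue
optimization within a conformal class, and that the strict inequality can be checked
by hand.
The sources of the other ideas we use are named where they occur.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} asserts existence only, and we do not show that our surface
is congruent to the min-max surface of \cite{FKS}.
Nor do we reprove the general min-max theorem of that paper, which has other
applications.
\end{remark}

The remaining sections have the following content.
\begin{itemize}[nosep]
\item Section~\ref{sec:energy} defines $e$ and obtains a minimal surface from a
maximum of $e$.
\item Section~\ref{sec:spectrum} computes the first Steklov eigenvalue and the
equivariant index.
\item Section~\ref{sec:comparison} bounds $e$ from above.
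\item Section~\ref{sec:final} bounds $e$ from below and completes the proof of
Theorem~\ref{thm:main}.
\end{itemize}

\section{Energy minimization with reflection symmetries}\label{sec:energy}

Throughout, ``invariant'' and ``equivariant'' refer to $\pri$, and conformal maps
may reverse orientation.
We write $\eta$ for the outward unit conormal and $k^\circ$ for the trace-free part
of a symmetric $2$-tensor $k$.

\subsection{Slit tori}

Let $(T,a)\in\Par\coloneqq\interval{0,\infty}\times\interval{0,\frac\pi2}$.
Cut the flat torus $(\R/2\pi\Z)\times(\R/2T\Z)$, with coordinates $(\theta,t)$, open
along the two segments $\{t=T,\ a\leq\abs\theta\leq\pi-a\}$.
With a square root as local coordinate at each of the four tips, the result is a
compact Riemann surface $M=M_{T,a}$ of genus one with two smooth boundary components.
The group $\pri$ acts on $M$ through the antiholomorphic involutions
\[
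R_1(\theta,t)=(\pi-\theta,t),\qquad
R_2(\theta,t)=(-\theta,t),\qquad
R_3(\theta,t)=(\theta,-t).
\]
Every orbit meets the rectangle $P=[0,\frac\pi2]\times[0,T]$ exactly once.
The boundary $\partial M$ meets $P$ in $S=[a,\frac\pi2]\times\{T\}$, and the fixed
point set of $R_i$ meets $P$ in $L_i$, where
\begin{align*}
L_1&=\{\tfrac\pi2\}\times[0,T], & L_2&=\{0\}\times[0,T], & L_3&=L_3'\cup L_3'',\\
L_3'&=[0,\tfrac\pi2]\times\{0\}, & L_3''&=[0,a]\times\{T\}
\end{align*}
(see Figure~\ref{fig:P}).
In the charts of $M$, the set $P$ is a pentagon with five right angles.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=2]
\filldraw[fill=black!8](0,0)rectangle(1.57,1.3);
\draw[line width=2pt](0.5,1.3)--node[above]{$S$}(1.57,1.3);
\node[above]at(0.25,1.3){$L_3''$};
\node[below]at(0.785,0){$L_3'$};
\node[left]at(0,0.65){$L_2$};
\node[right]at(1.57,0.65){$L_1$};
\node[below]at(0.5,1.28){\footnotesize$(a,T)$};
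\foreach \x/\y in {0/0,1.57/0,1.57/1.3,0.5/1.3,0/1.3}\fill(\x,\y)circle(0.028);
\end{tikzpicture}
\caption{The fundamental domain $P$ and its five sides.}\label{fig:P}
\end{figure}

\begin{definition}
A map $u\in H^1(M,\R^3)$ is \emph{admissible} if it is equivariant and $\abs u=1$
almost everywhere on $\partial M$.
We denote the set of these maps by $\Adm$.
For a smooth invariant metric $g$ on $M$ let $E_g(u)=\frac12\int_M\abs{\nabla u}_g^2$.
If $g$ lies in the conformal class of $M$ we write $E=E_g$, and we set
\[
e(T,a)\coloneqq\inf_{u\in\Adm}E(u).
\]
\end{definition}

Restriction to $P$ identifies $\Adm$ with the set of all $u\in H^1(P,\R^3)$ whose
traces satisfy
\begin{equation}\label{eq:adm}
\abs u=1\ \text{ on }S,\qquad u_i=0\ \text{ on }L_i\quad(i=1,2,3),
\end{equation}
and $E(u)=4\int_P\abs{\nabla u}^2\,d\theta\,dt$ in the flat metric.
For instance, $(\cos\theta,\sin\theta,0)$ is admissible.

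\begin{lemma}\label{lem:direct}
Let $g$ be any smooth invariant metric on $M$.
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item\label{direct-i} Every minimizing sequence for $E_g$ in $\Adm$ has a
subsequence converging strongly in $H^1$ to a minimizer.
\item\label{direct-ii} There is $(T',a')\in\Par$ with $\min_{\Adm}E_g=e(T',a')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equivariant maps have mean zero, so a minimizing sequence is bounded in $H^1$.
A weak limit is admissible because the trace map to $L^2(\partial M)$ is compact,
and it is a minimizer by lower semicontinuity.
As the energies converge to the energy of the limit, the convergence is strong.

By uniformization, $(P,g)$ admits a conformal homeomorphism onto some rectangle
$[0,\frac\pi2]\times[0,T']$ which takes the four corners of $P$ to the corresponding
corners and is a diffeomorphism away from the five vertices.
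The fifth vertex goes to a point $(a',T')$ with $0<a'<\frac\pi2$.
This map preserves the Dirichlet integral and the conditions \eqref{eq:adm}, which
proves \ref{direct-ii}.
\end{proof}

\subsection{Regularity and embeddedness}

In the rest of this section $M$ carries a smooth invariant metric $g$ in its
conformal class.

\begin{theorem}[Scheven \cite{Sch}; see also \cite{LP}]\label{thm:Scheven}
Let $N$ be a compact Riemannian surface with smooth boundary, and let
$u\in H^1(N,\B^3)$ satisfy $\abs u=1$ a.\,e.\ on $\partial N$.
Suppose that $\int_N\sk{\nabla u,\nabla v}=0$ for all
$v\in H^1\cap L^\infty(N,\R^3)$ with $\sk{u,v}=0$ a.\,e.\ on $\partial N$.
Then $u$ is smooth up to the boundary, $u$ is harmonic, and $\partial_\eta u$ is
parallel to $u$.
\end{theorem}

\begin{lemma}\label{lem:regular}
Every minimizer $u$ of $E$ in $\Adm$ is smooth and harmonic, with $\abs u<1$ in the
interior of $M$.
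On $\partial M$ we have $\partial_\eta u=\lambda u$ for a function $\lambda>0$ with
$\int_{\partial M}\lambda=2E(u)$.
\end{lemma}

\begin{proof}
Let $v\in H^1(M,\R^3)$ satisfy $\sk{u,v}=0$ on $\partial M$.
We claim that $\int_M\sk{\nabla u,\nabla v}=0$.
Replacing $v$ by $\frac18\sum_{R\in\pri}R^{-1}\circ v\circ R$ changes neither the
hypothesis nor the integral, so we may take $v$ equivariant.
The nearest point projection $\Pi\colon\R^3\to\B^3$ is equivariant and
$1$-Lipschitz, and $\abs{u+sv}\geq1$ on $\partial M$.
Hence $\Pi(u+sv)\in\Adm$ and
\[
E(u)\leq E\bigl(\Pi(u+sv)\bigr)\leq E(u+sv)\qquad\text{for all }s\in\R,
\]
which proves the claim.
In particular $u$ is harmonic, so $\abs u\leq1$ and Theorem~\ref{thm:Scheven} applies.
Admissible maps are not constant, and $\Delta\abs u^2=2\abs{\nabla u}^2$.
The strong maximum principle and Hopf's lemma give $\abs u<1$ in the interior and
$\lambda>0$.
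Finally, $2E(u)=\int_{\partial M}\sk{u,\partial_\eta u}=\int_{\partial M}\lambda$.
\end{proof}

Let $\gamma_u\coloneqq\sum_i du_i\otimes du_i$.
We call $u$ \emph{weakly conformal} if $\gamma_u^\circ=0$.
The next lemma is a case of Volkmann's Li--Yau type inequality \cite{Vol}.
We include a proof which covers branch points.

\begin{lemma}\label{lem:embedded}
Let $u$ be a weakly conformal minimizer of $E$ in $\Adm$ with $E(u)<2\pi$.
Then $u$ is an embedding, and $u(M)$ is a free boundary minimal surface of area $E(u)$.
\end{lemma}

\begin{proof}
Fix $p\in u(M)$.
In a holomorphic coordinate $z$ centred at a preimage of $p$,
\[
u-p=\re(cz^m)+O(\abs z^{m+1}),\qquad 0\neq c\in\mathbb{C}^3,\quad c_1^2+c_2^2+c_3^2=0,
\]
for some $m\geq1$, and this expansion may be differentiated.
At an interior point this holds because $u$ is harmonic, nonconstant and weakly
conformal.
At a boundary point it holds with $m=1$ because $\lambda>0$.
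Thus $p$ has finitely many preimages, of orders $m_1,\dots,m_n$ say, and near each of
them $\partial_r\log\abs{u-p}=m/r+O(1)$, where $r=\abs z$.

Put $p^*=p/\abs p^2$ and $f=\log\abs{u-p}+\log\abs{u-p^*}$, omitting the second term
if $p=0$.
Away from $u^{-1}(p)$ the function $f$ is smooth.
It is subharmonic there, since weak conformality gives, for any $q\in\R^3$,
\[
\Delta\log\abs{u-q}
=\frac{\abs{\nabla u}^2}{\abs{u-q}^2}-\frac{2\abs{\sk{u-q,\nabla u}}^2}{\abs{u-q}^4}\geq0.
\]
On $\partial M$ we have $\partial_\eta f=\lambda$.
This is clear for $p=0$.
Otherwise $\abs{u-p^*}=\abs{u-p}/\abs p$ on $\partial M$, so
\[
\partial_\eta f=\lambda\,\frac{(1-\sk{u,p})+(\abs p^2-\sk{u,p})}{\abs{u-p}^2}=\lambda.
\]
Remove the sets $\{\abs z<r\}$ around the preimages.
As $r\to0$, the flux of $\nabla f$ through the $j$-th curve $\{\abs z=r\}$ tends to
$2\pi m_j$.
This remains true for $\abs p=1$, where the curves are half circles but
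$f=2\log\abs{u-p}$.
The divergence theorem yields
\[
2\pi(m_1+\dots+m_n)\leq\int_{\partial M}\lambda=2E(u)<4\pi.
\]
Hence $n=m_1=1$, which means that $u$ is an injective immersion.
Being conformal and harmonic, it is minimal with area $E(u)$.
By Lemma~\ref{lem:regular} it meets $\partial\B^3$ exactly along $\partial M$, and it
does so orthogonally.
\end{proof}

\subsection{The max-min theorem}

We do not know that minimizers are unique, so we use a separation argument to select
a conformal one.
This device is familiar from eigenvalue optimization \cite{Nad,FS}.
The convexity it requires comes from the classical fact that
$\int\abs{\nabla\sqrt\rho}^2$ is convex in $\rho$ (cf.~\cite{BBL}).

\begin{theorem}\label{thm:maxmin}
Suppose that $e$ attains its supremum $W$ at $(T,a)\in\Par$.
Then some minimizer of $E$ among the admissible maps on $M_{T,a}$ is weakly conformal.
\end{theorem}

\begin{proof}
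Let $\mathcal M\subset\Adm$ be the set of minimizers and let
$\mathcal C=\{\gamma_u^\circ: u\in\mathcal M\}$.
By Lemma~\ref{lem:direct}\,\ref{direct-i}, the set $\mathcal C$ is nonempty and
compact in $L^1$.
To see that it is convex, take $u,v\in\mathcal M$ and $s\in[0,1]$, and define on $P$
\[
w_i=\sqrt{(1-s)u_i^2+s\,v_i^2}\qquad(i=1,2,3).
\]
Then $w$ satisfies \eqref{eq:adm}.
Since the Euclidean norm on $\R^2$ is $1$-Lipschitz, the tensor
$(1-s)\gamma_u+s\gamma_v-\gamma_w$ is positive semidefinite almost everywhere.
Its trace has integral $2W-2E(w)\leq0$ over $M$.
So the tensor vanishes and $w\in\mathcal M$, which proves convexity.

Suppose that $0\notin\mathcal C$.
We apply the Hahn--Banach theorem in the weak topology defined by integration against
smooth tensors, in which $\mathcal C$ is still compact.
It provides a smooth, symmetric, trace-free tensor $h$ with
\begin{equation}\label{eq:separate}
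\int_M\sk{\gamma_u,h}>0\qquad\text{for all }u\in\mathcal M.
\end{equation}
By averaging we can make $h$ invariant.
Viewing $h$ as an endomorphism, let $g_s=g(\exp(-sh)\,\cdot,\cdot)$ for $s>0$, and let
$u^s$ minimize $E_{g_s}$ in $\Adm$.
The metrics $g_s$ and $g$ have the same area form, and $\exp(sh)\geq1+sh$.
Lemma~\ref{lem:direct}\,\ref{direct-ii} and the maximality of $W$ therefore give
\[
W\geq E_{g_s}(u^s)\geq E(u^s)+\frac s2\int_M\sk{\gamma_{u^s},h}
\geq W+\frac s2\int_M\sk{\gamma_{u^s},h}.
\]
Thus $\int_M\sk{\gamma_{u^s},h}\leq0$.
Moreover $E(u^s)\leq(1+O(s))E_{g_s}(u^s)\leq(1+O(s))W$.
By Lemma~\ref{lem:direct}\,\ref{direct-i}, the maps $u^s$ converge strongly in $H^1$
to some $u\in\mathcal M$ along a sequence $s\to0$.
This limit violates \eqref{eq:separate}.
\end{proof}

\section{Spectral properties of embedded slit tori}\label{sec:spectrum}

In this section $\Sigma\subset\B^3$ is a free boundary minimal surface which is the
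image of an equivariant embedding $u$ of some $M_{T,a}$.
We identify $M_{T,a}$ with $\Sigma$, so that $u$ becomes the position vector $x$, and
we let $g$ be the induced metric.
A point of $\Sigma$ is fixed by $R_i$ if and only if $x_i=0$ there.
Consequently,
\begin{equation}\label{eq:mirror}
P\cap\{x_i=0\}=L_i.
\end{equation}

A Steklov eigenfunction with eigenvalue $\sigma$ is a harmonic function $f\neq0$ with
$\partial_\eta f=\sigma f$ on $\partial\Sigma$.
Courant's theorem in this setting (see \cite{KuS,McG}) says that if $\sigma$ is the
lowest nonzero eigenvalue, then $\{f>0\}$ and $\{f<0\}$ are connected.
The following nodal argument is of the type used by Choe--Soret \cite{CS} and
McGrath \cite{McG}.

\begin{proposition}\label{prop:Steklov}
The lowest nonzero Steklov eigenvalue $\sigma_1$ of $\Sigma$ is $1$.
\end{proposition}

\begin{proof}
The coordinates $x_i$ are eigenfunctions with eigenvalue $1$, so $\sigma_1\leq1$.
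Suppose that $\sigma_1<1$.
As the $R_i$ commute, there is a $\sigma_1$-eigenfunction $f$ which is even or odd
under each of them.
It is orthogonal in $L^2(\partial\Sigma)$ to the constants and to each $x_i$.
In particular, both of the connected sets $N_\pm=\{\pm f>0\}$ meet $\partial\Sigma$.

If $f$ is odd under $R_i$, then it vanishes on $\{x_i=0\}$, and $N_+$ and
$N_-=R_iN_+$ lie in opposite open half-spaces.
Then $\int_{\partial\Sigma}fx_i\neq0$, which is impossible.
So $f$ is invariant.

Being connected and invariant, $N_\pm$ meets every coordinate plane.
The set $N_\pm\cap P$ is the image of $N_\pm$ under the quotient map $\Sigma\to P$.
It is therefore connected and relatively open in $P$, and by \eqref{eq:mirror} it
meets $L_1$, $L_2$ and $S$.
In each of $N_+\cap P$ and $N_-\cap P$ choose a simple arc which runs through the
interior of the rectangle $P$ and joins interior points of its two vertical sides.
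The arcs are disjoint, so one of them, say the one in $N_+$, separates the other from
the upper side of $P$.
Then $N_-\cap P$ cannot reach $S$, a contradiction.
\end{proof}

Let $\nu$ be a unit normal on $\Sigma$ and let $A=-\sk{d\nu,dx}$ be the second
fundamental form.
Each $R_i$ reverses the orientations of both $\Sigma$ and $\R^3$, so $\nu$ is
equivariant and $A$ is invariant.
The equivariant normal fields are thus the fields $\phi\nu$ with $\phi$ invariant,
and the second variation of area along $\phi\nu$ is
\[
Q(\phi)=\int_\Sigma\bigl(\abs{\nabla\phi}^2-\abs A^2\phi^2\bigr)-\int_{\partial\Sigma}\phi^2.
\]
For the lower bound on the index we use the support function, as is done in
\cite[\S\,3]{FKS}.

\begin{proposition}\label{prop:lower}
The equivariant index of $\Sigma$ is at least $2$.
\end{proposition}

\begin{proof}
The function $\psi=\sk{x,\nu}$ is invariant and vanishes on $\partial\Sigma$.
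It solves $\Delta\psi+\abs A^2\psi=0$ because dilations preserve minimality.
The side $L_2$ lies in the interior of $\Sigma$.
By \eqref{eq:mirror}, along $L_2$ we have $x_2=0$ and $x_1\neq0$, and $x_3/x_1$
vanishes at both endpoints.
At a critical point of $x_3/x_1$ on $L_2$ the vector $x$ is tangent to $L_2$, so
$\psi=0$ there.
At an endpoint of $L_2$ both $x$ and $\nu$ are fixed by $R_2$ and $R_3$, so
$\psi=\pm x_1\neq0$.
By the strong maximum principle, $\psi$ changes sign.

Its positive and negative parts $\psi^\pm\in H^1_0(\Sigma)$ are invariant, and testing
the equation with them shows that $Q$ vanishes on their two-dimensional span.
Choose $\phi\neq0$ in this span which is $L^2$-orthogonal to the first eigenfunction
of $Q$ on invariant functions.
If the second eigenvalue were nonnegative, then $Q(\phi)=0$ would make $\phi$ an
eigenfunction with eigenvalue zero.
It would then solve $\Delta\phi+\abs A^2\phi=0$ with $\partial_\eta\phi=\phi=0$ on
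$\partial\Sigma$, and unique continuation would give $\phi=0$.
Hence the second eigenvalue is negative.
\end{proof}

The upper bound follows the comparison of energy and area due to Ejiri--Micallef
\cite{EM}; see \cite{Lim} for the free boundary case and \cite{KSc} for a general
equivariant version.

\begin{proposition}\label{prop:upper}
If $u$ is conformal and minimizes $E$ in $\Adm$, then the equivariant index of
$\Sigma$ is at most $2$.
\end{proposition}

\begin{proof}
In the Hilbert space of invariant, symmetric, trace-free $L^2$ tensors on $\Sigma$,
let $\mathcal R$ be the closure of the subspace of all $(\Lie_Xg)^\circ$, where $X$ is
a smooth equivariant vector field on $\Sigma$ which is tangent to $\partial\Sigma$.
We show that $\mathcal R$ has codimension at most $2$, and that $Q(\phi)\geq0$ for
every smooth invariant $\phi$ with $\phi A\in\mathcal R$.
Together these statements prove the claim.

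\emph{Step 1: the codimension.}
Let $h\in\mathcal R^\perp$.
By averaging, $\int_\Sigma\sk{h,\Lie_Xg}=0$ for all smooth $X$ tangent to
$\partial\Sigma$, equivariant or not.
Write $h=\re(q\,dz^2)$ in a holomorphic chart, with $\Sigma=\{\im z\geq0\}$ in the
case of a boundary chart.
The condition becomes $\re\int q\,\partial_{\bar z}\xi=0$ for all compactly supported
$\xi=dz(X)$ which are real on $\partial\Sigma$.
In a boundary chart we extend $q$ by $q(\bar z)=\overline{q(z)}$ and take
$\xi(z)=\zeta(z)+\overline{\zeta(\bar z)}$ with an arbitrary complex test function
$\zeta$.
In either kind of chart we find $\partial_{\bar z}q=0$ weakly.
By Weyl's lemma, $q\,dz^2$ is a holomorphic quadratic differential on $\Sigma$ which
is real along $\partial\Sigma$.
Since $h$ is invariant, it is also real along $L_1,L_2,L_3$.

Map $P$ biholomorphically onto the upper half-plane, with coordinate $w$, so that the
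vertices go to finite points $w_1,\dots,w_5\in\R$.
At a right-angled vertex $z=0$, the difference $w-w_j$ vanishes to order exactly two
in $z$.
By Schwarz reflection, $q\,dz^2$ therefore extends to a quadratic differential on the
Riemann sphere which is holomorphic except for at most simple poles at the $w_j$.
Its coefficient is $O(\abs w^{-4})$ at infinity, so
\[
q\,dz^2=\frac{(\alpha+\beta w)\,dw^2}{(w-w_1)\cdots(w-w_5)}\qquad\text{with }\alpha,\beta\in\R.
\]
As $h$ is determined by its restriction to $P$, we get $\dim\mathcal R^\perp\leq2$.

\emph{Step 2: the sign of $Q$.}
Let $\phi$ be smooth and invariant, let $X$ be as in the definition of $\mathcal R$,
and put $Y=X+\phi\nu$.
Since $\sk{x,Y}=0$ on $\partial\Sigma$, the maps
\[
u^s=\frac{x+sY}{\sqrt{1+s^2\abs Y^2}}
\]
are admissible.
Their velocity at $s=0$ is $Y$, and composing with the flow of $-X$ turns it into
$\phi\nu$ without changing the area.
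Hence $\area(u^s)=E(u)+\frac{s^2}2Q(\phi)+O(s^3)$.
The induced metrics are $g+sk+O(s^2)$ with $k=\Lie_Xg-2\phi A$.
If $\mu_1,\mu_2$ denote the singular values of $du^s$, then
\[
E(u^s)-\area(u^s)=\frac12\int_\Sigma(\mu_1-\mu_2)^2
=\frac{s^2}4\int_\Sigma\abs{k^\circ}^2+O(s^3).
\]
Now $E(u^s)\geq E(u)$ implies
\[
Q(\phi)\geq-\frac12\int_\Sigma\abs[\big]{(\Lie_Xg)^\circ-2\phi A}^2.
\]
If $\phi A\in\mathcal R$, the right-hand side can be made arbitrarily close to zero by
the choice of $X$.
\end{proof}

\section{Construction of comparison maps}\label{sec:comparison}

Let $T_0>1$ be the positive solution of $T_0\tanh T_0=1$.
The critical catenoid is parametrized by
$(T_0\cosh T_0)^{-1}(\cosh t\cos\theta,\cosh t\sin\theta,t)$ for $\abs t\leq T_0$, and
\[
\area(\K)=2\pi\tanh T_0=\frac{2\pi}{T_0}.
\]
Our comparison maps are built from the horizontal and the vertical part of this
parametrization.
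On the rectangle $[0,\frac\pi2]\times[0,T]$,
\begin{equation}\label{eq:models}
4\int\abs[\Big]{\nabla\Bigl(\frac{\cosh t}{\cosh T}(\cos\theta,\sin\theta)\Bigr)}^2=2\pi\tanh T,
\qquad
4\int\abs[\Big]{\nabla\frac tT}^2=\frac{2\pi}T.
\end{equation}
The first quantity increases with $T$ and the second decreases, so
\begin{equation}\label{eq:min}
\min\{2\pi\tanh T,\ 2\pi/T\}\leq\area(\K)\qquad\text{for all }T>0.
\end{equation}

\begin{lemma}\label{lem:basic}
The function $e$ is continuous on $\Par$ and satisfies $e(T,a)\leq2\pi\tanh T<2\pi$.
Moreover, $e(T,a')-e(T,a)\to0$ uniformly in $T$ as $a'\to a\in\interval{0,\frac\pi2}$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{eq:models}, because
$\frac{\cosh t}{\cosh T}(\cos\theta,\sin\theta,0)$ satisfies \eqref{eq:adm}.
To compare $(T,a)$ with $(T',a')$, rescale $t$ linearly and $\theta$ piecewise
linearly so that the five vertices correspond.
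This preserves \eqref{eq:adm} and changes all energies by a factor which tends to $1$
as $T'/T\to1$ and $a'\to a$.
\end{proof}

In Cases 2 and 3 below the slit torus degenerates to an annulus, around the $x_3$-axis
and the $x_2$-axis respectively.
The same two annuli form the sides of the sweepout in \cite[\S\,4]{FKS}.

\begin{proposition}\label{prop:degenerate}
If a sequence $(T_j,a_j)\in\Par$ has no accumulation point in $\Par$, then
\[
\limsup_{j\to\infty}e(T_j,a_j)\leq\area(\K).
\]
\end{proposition}

\begin{proof}
Pass to a subsequence along which $e(T_j,a_j)$ tends to the upper limit and
$a_j\to a\in[0,\frac\pi2]$.
By Lemma~\ref{lem:basic} we may assume that $T_j>T_0$ for all $j$.
For $0<\varepsilon<1$ and a point of the plane, let $\chi$ be the logarithmic cutoff
function of the distance $r$ to that point: it equals $1$ for $r\leq\varepsilon^2$,
$0$ for $r\geq\varepsilon$, and $\log(r/\varepsilon)/\log\varepsilon$ in between.
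Then $\int\abs{\nabla\chi}^2=2\pi/\abs{\log\varepsilon}$, so $\chi\to0$ in $H^1(\R^2)$
as $\varepsilon\to0$.
In each case we let first $j\to\infty$ and then $\varepsilon\to0$.

\emph{Case 1: $a=\frac\pi2$.}
Centre $\chi$ at $(\frac\pi2,T_j)$.
For large $j$ we have $\chi=1$ on $S$ and $\chi=0$ on $L_2$, so $(0,\chi,0)$ is
admissible.
Hence $e(T_j,a_j)\to0$.

\emph{Case 2: $a=0$.}
Centre $\chi$ at $(0,T_j)$.
For large $j$ we have $\chi=1$ on $L_3''$ and $\chi=0$ on $L_1$, so
\[
\frac t{T_j}\Bigl(\sin\frac{\pi\chi}2,\ 0,\ \cos\frac{\pi\chi}2\Bigr)
\]
is admissible.
Its energy is at most $2\pi/T_j+\pi^2\int\abs{\nabla\chi}^2$, and $2\pi/T_j<\area(\K)$.

\emph{Case 3: $0<a<\frac\pi2$.}
Then $T_j\to\infty$, and by Lemma~\ref{lem:basic} we may assume that $a_j=a$.
The map $z=\exp(t-T_j+i\theta)$ sends $P$ conformally onto the part
$\abs z\geq\exp(-T_j)$ of the quarter disc
$D=\{\abs z\leq1,\ \re z\geq0,\ \im z\geq0\}$.
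Map $D$ conformally onto a rectangle $[0,\frac\pi2]\times[0,T']$ with coordinates
$(\theta',t')$, such that
\[
1\mapsto(0,0),\qquad \exp(ia)\mapsto(0,T'),\qquad
i\mapsto(\tfrac\pi2,T'),\qquad 0\mapsto(\tfrac\pi2,0).
\]
This second map does not depend on $j$.
Now $S$ is the upper side, $L_3''$ is the left side, $L_2$ is contained in the lower
side and $L_1$ in the right side, while $L_3'$ shrinks to the corner $(\frac\pi2,0)$.
Centre $\chi$ at this corner and take $\varepsilon<T'$.
For large $j$ both maps
\[
\frac{\cosh t'}{\cosh T'}\bigl(\cos\theta',\ 0,\ (1-\chi)\sin\theta'\bigr)
\qquad\text{and}\qquad
\Bigl(0,\ \frac{t'}{T'},\ 0\Bigr)
\]
satisfy \eqref{eq:adm}.
By \eqref{eq:models} we obtain $\lim e(T_j,a_j)\leq\min\{2\pi\tanh T',2\pi/T'\}$, and
\eqref{eq:min} finishes the proof.
\end{proof}

\section{Lower energy estimate and conclusion}\label{sec:final}

It remains to find parameters for which $e$ exceeds $\area(\K)$.
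We take $T$ near $T_0$ and $a$ small, which corresponds to joining the two boundary
circles of the catenoid by two thin ribbons.
Shortening $S$ loses an amount of order $a$, whereas the condition $u_3=0$ on $L_3''$
gains an amount of order at least $\sqrt a$.

\begin{lemma}\label{lem:strict}
There exists $(T,a)\in\Par$ with $e(T,a)>\area(\K)$.
\end{lemma}

\begin{proof}
Let $T>T_0$ be so close to $T_0$ that $a\coloneqq36(\tanh T-1/T)^2<\frac\pi2$.
We claim that every $u\in\Adm$ satisfies
\begin{equation}\label{eq:trace}
\int_P\abs{\nabla u_i}^2\geq\tanh T\int_0^{\pi/2}u_i(\theta,T)^2\,d\theta\qquad(i=1,2,3).
\end{equation}
For $i=1,2$ the function $u_i$ vanishes on one vertical side of $P$, so Wirtinger's
inequality gives $\int_P(\partial_\theta u_i)^2\geq\int_Pu_i^2$.
Then \eqref{eq:trace} follows by integrating the pointwise inequality
$(\partial_tu_i)^2+u_i^2\geq\partial_t(u_i^2\tanh t)$.

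For $i=3$ expand $u_3=\sum_{k\geq0}y_k(t)\cos(2k\theta)$, and put $c_k=y_k(T)$ and
$N=\sum_{k\geq1}kc_k^2$.
Since $y_k(0)=0$ and $(y_k')^2+4k^2y_k^2\geq2k(y_k^2)'$, we have
\[
\frac2\pi\int_P\abs{\nabla u_3}^2
=\int_0^T(y_0')^2+\frac12\sum_{k\geq1}\int_0^T\bigl((y_k')^2+4k^2y_k^2\bigr)
\geq\frac{c_0^2}T+N.
\]
The mean value of $u_3(\cdot,T)$ over $[0,a]$ is zero.
Using the Cauchy--Schwarz inequality, the bound $(\sin y/y)^2\leq y^{-1/2}$ for $y>0$,
and $\sum k^{-3/2}\leq3$, we deduce
\[
c_0^2=\Bigl(\sum_{k\geq1}c_k\frac{\sin 2ka}{2ka}\Bigr)^2
\leq N\sum_{k\geq1}\frac1{k\sqrt{2ka}}\leq\frac{3N}{\sqrt a}.
\]
Our choice of $a$ means that $1/T+\sqrt a/6=\tanh T<1$.
Therefore
\[
\frac{c_0^2}T+N\geq\Bigl(\frac1T+\frac{\sqrt a}6\Bigr)c_0^2+\frac N2
\geq\tanh T\,\Bigl(c_0^2+\frac12\sum_{k\geq1}c_k^2\Bigr),
\]
and Parseval's identity gives \eqref{eq:trace} for $i=3$.

Summing \eqref{eq:trace} over $i$ and using $\abs u=1$ on $S$, we arrive at
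\[
e(T,a)\geq(2\pi-4a)\tanh T.
\]
As $T\searrow T_0$ we have $a=O((T-T_0)^2)$, while $\tanh$ has positive derivative at
$T_0$.
So the right-hand side exceeds $2\pi\tanh T_0=\area(\K)$ once $T$ is close enough to
$T_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=\sup_{\Par}e$.
Lemma~\ref{lem:strict} gives $W>\area(\K)$.
By Proposition~\ref{prop:degenerate}, a maximizing sequence accumulates at some
$(T,a)\in\Par$, and Lemma~\ref{lem:basic} yields $W=e(T,a)<2\pi$.
Theorem~\ref{thm:maxmin} provides a weakly conformal minimizer $u$ on $M_{T,a}$.
By Lemma~\ref{lem:embedded} it is an embedding, and $\Theta\coloneqq u(M_{T,a})$ is a
$\pri$-invariant free boundary minimal surface of area $W$.
This proves (iii), and (i) holds because $\Theta$ is diffeomorphic to $M_{T,a}$.
Propositions~\ref{prop:lower} and~\ref{prop:upper} give (ii), and
Proposition~\ref{prop:Steklov} gives (iv).
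\end{proof}

\end{document}
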